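\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\title{Stable Polynomials and Curves Tangent to the Three-Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{corA}{Corollary~\ref{cor:class}}
\newtheorem*{thmB}{Theorem~\ref{thm:links}}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dd}{\partial\bar\partial}
\newcommand{\Ram}{\operatorname{Ram}}
\newcommand{\re}{\operatorname{Re}}
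\newcommand{\im}{\operatorname{Im}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vc}{\mathbf{c}}

\begin{document}

\begin{abstract}
A polynomial in two complex variables is stable if it has no zeros in the open unit ball. Knese, Pascoe, and Sola asked for a characterization of the irreducible stable polynomials with infinitely many zeros on the sphere. We show that such a polynomial is determined, up to automorphisms of the ball, by the normalization of its zero curve, a real structure on it, and the divisor of cusps. In genus zero we determine exactly which divisors occur. This answers the question for rational curves, and in particular in degree at most four. We also show that the double of every compact bordered Riemann surface occurs, and that the full zero set on the sphere can be the figure-eight knot or the closure of any negative braid.
\end{abstract}
\maketitle

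\section{Introduction}
A polynomial $p\in\C[z,w]$ is \emph{stable} if it has no zeros in the open unit ball $\B\subset\C^2$. Its zero curve may still touch the sphere $S^3=\partial\B$, and may do so along a whole circle, as happens for $1-z^2-w^2$. Knese, Pascoe, and Sola gave a complete local description of stable polynomials near a boundary zero and posed the global problem.

\begin{question}[\cite{KPS}]
Can one characterize the irreducible stable polynomials which have infinitely many zeros on $S^3$?
\end{question}

We call the projective zero curve of such a polynomial a \emph{tangential curve}. In Section~\ref{sec:curves} we attach to it a triple $(X,\tau,D)$. Here $X$ is the normalization, $\tau$ is an antiholomorphic involution whose fixed set is the preimage of $S^3$, and $D$ is the divisor of cusps. Our first result is the following.

\begin{corA}
A tangential curve is determined up to automorphisms of $\B$ by its triple. Rational tangential curves of degree $d$, up to automorphisms of $\B$, correspond bijectively to primitive effective divisors of degree $d-2$ on $\PP^1-S^1$, up to M\"obius transformations preserving $S^1$.
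\end{corA}

A divisor is \emph{primitive} if it is not pulled back under a Blaschke product in the sense of Definition~\ref{def:primitive}. Any divisor disjoint from its reflection in $S^1$ is primitive. Thus the cusps of a rational tangential curve can be placed almost arbitrarily, and they determine everything else.

Our second result concerns the links which these curves cut out of $S^3$. Call a braid $q\in B_m$ \emph{cuspidal} if it is a product of conjugates of $\sigma_1^2$ and $\sigma_1^3$, and let $\Delta^2$ be the full twist.

\begin{thmB}
If $q$ is cuspidal, then the closure of $\Delta^2q^{-1}$ is isotopic to the full zero set on $S^3$ of a stable polynomial.
\end{thmB}

These links include the figure-eight knot and all closures of negative braids (Section~\ref{sec:calc}). The same construction shows that the double of every compact bordered Riemann surface normalizes a tangential curve (Corollary~\ref{cor:doubles}), so tangential curves exist in every genus.

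The answer to the question is complete only in genus zero. In positive genus we obtain complete invariants and examples, but we do not determine which triples occur. Nor do we decide whether every link is the boundary zero set of a stable polynomial.

\subsection{Motivation and earlier work}
Rudolph \cite{Rud92} initiated the study of links along which a complex curve touches a round sphere. If one allows holomorphic functions in place of polynomials, the links obtained are exactly the real-analytic Legendrian links; see \cite{Bode}, which also explains their role as stable knotted field lines in electromagnetism. Explicit equations have been available only for torus links, through Rudolph's curves $z^kw^l=c$. The irreducible examples with a curve of boundary zeros given in \cite{KPS} are conics. The local structure of boundary zero sets is described in \cite{KPS,Vav}.

The model for our classification is Heins's theorem \cite{Heins} that a finite Blaschke product is determined, up to an automorphism of the disk, by its critical points, and that these can be prescribed freely. The Liouville equation of that theory is replaced here by the Toda system satisfied by a plane curve and its dual (cf.\ \cite{Dol}). We also use the local normal form of \cite{KPS}, Calabi's polarization argument \cite{Cal}, and a variant of Rudolph's construction of algebraic functions with prescribed braid monodromy \cite{Rud83}.

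\section{Notation and Orientation Conventions}\label{sec:notation}
On $\C^3$ we use the bilinear form $(\va,\vb)=a_1b_1+a_2b_2-a_0b_0$ and the Hermitian form $\langle\va,\vb\rangle=(\va,\bar\vb)$. Under $(z,w)\mapsto[1:z:w]$, the ball and the sphere are the subsets of $\PP^2$ where $\langle\va,\va\rangle$ is negative and zero, respectively, and the automorphism group of $\B$ is $PU(2,1)$. The \emph{polar} of $[\va]$ is the line $\langle\,\cdot\,,\va\rangle=0$. The cross product is defined by $(\va\times\vb,\vc)=\det(\va,\vb,\vc)$. It satisfies
\begin{equation}\label{eq:cross}
\langle\va\times\vb,\va\times\vb\rangle=|\langle\va,\vb\rangle|^2-\langle\va,\va\rangle\langle\vb,\vb\rangle .
\end{equation}
We use the same letter for a map to $\PP^2$ and a local lift to $\C^3$. In a local coordinate $t$ we write $\dd=\partial_t\partial_{\bar t}$.

The sphere is oriented by the contact form $\alpha=\im(\bar z\,dz+\bar w\,dw)$, and links are unoriented. In a closed braid in $S^1\times\C$, counterclockwise rotation gives positive crossings. We write $\Delta_m^2$ for the full twist when the number of strands matters.

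\section{Tangential Curves and Their Cusps}\label{sec:curves}

\subsection{The real structure}
Let $X$ be a compact connected Riemann surface with an antiholomorphic involution $\tau$ whose fixed set $R$ is nonempty.

\begin{definition}\label{def:tangential}
A holomorphic map $f\colon X\to\PP^2$ is \emph{tangential} if
\begin{enumerate}
\item the holomorphic map $f^*=\overline{f\circ\tau}$ satisfies $(f,f^*)=(df,f^*)=0$,
\item $\langle f,f\rangle>0$ on $X-R$, and
\item $f$ is an immersion at every point of $R$.
\end{enumerate}
Its \emph{cusp divisor} $D$ is its ramification divisor.
\end{definition}

Condition (1) says that the tangent line at $t$ is the polar of $f(\tau t)$. It implies $f(R)\subset S^3$, so the image of $f$ is a tangential curve. The image is not a line, since $f^*$ is not constant. Locally we may write
\begin{equation}\label{eq:T}
f\times f'=Tf^*,\qquad f^*\times (f^*)'=-T^*f,
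\end{equation}
where $T$ and $T^*$ are holomorphic with divisors $D$ and $\tau D$. If $f$ has degree $d$ and $X$ has genus $g$, comparing degrees in the first equation gives
\begin{equation}\label{eq:plucker}
\deg D=d+2g-2.
\end{equation}

\begin{proposition}\label{prop:normalization}
The normalization $f\colon X\to C$ of a tangential curve is a tangential map for a unique involution $\tau$.
\end{proposition}

\begin{proof}
A line missing $\B$ meets $S^3$ at most once, so $C$ is not a line. Let $f^*$ be the Gauss map, defined by $(f,f^*)=(df,f^*)=0$. By biduality it is birational onto its image. If $f(t)\in S^3$, then $\langle f,f\rangle$ has a minimum at $t$, so $\langle f',f\rangle=0$ there. If moreover $f$ is an immersion at $t$, it follows that $f^*(t)=\overline{f(t)}$. Hence the irreducible curves $f^*(X)$ and $\bar C$ have infinitely many common points and coincide. There is therefore a unique antiholomorphic automorphism $\tau$ with $f\circ\tau=\overline{f^*}$. It has infinitely many fixed points, so $\tau^2$ is the identity. This proves (1).

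For (2) and (3), suppose $f(t_0)\in S^3$. We must show that $t_0\in R$ and that $f$ is an immersion at $t_0$. Choose affine coordinates, again called $(z,w)$, in which the ball is $\{\im w>|z|^2\}$ and $f(t_0)=(0,0)$. Choose a coordinate $t$ centered at $t_0$, and let $M$ be the order of $z(t)$. Since $\im w\le|z|^2$, the order of $w(t)$ is at least $2M$. Put
\[\zeta=\frac{w'}{2iz'},\qquad\omega=w-2iz\zeta .\]
The polar of $(z_0,w_0)$ is the line $w-\bar w_0=2i\bar z_0z$, so $f(\tau t)=(\bar\zeta,\bar\omega)$. This point is not in the ball either, which gives
\begin{equation}\label{eq:sandwich}
2\re(z\zeta)-|\zeta|^2\le\im w\le|z|^2 .
\end{equation}
Let $M'\ge M$ be the order of $\zeta$. Since $d\omega=-2iz\,d\zeta$, the order of $\omega$ is $M+M'$, and $\im\bar\omega\le|\zeta|^2$ forces $M+M'\ge2M'$. Thus $M'=M$.

As in \cite[Theorem 1.5]{KPS}, we may now choose $t$ so that $z=t^Me^{\lambda}$ and $\zeta=t^Me^{-\lambda}$ with $\lambda$ holomorphic. Consider one of the $2M$ rays on which $t^{M}$ is real, and put $r=|t|$ and $\ell(r)=\re\lambda(t)$. Integrating $dw=2i\zeta\,dz$ turns \eqref{eq:sandwich} into
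\[r^{2M}(1-e^{-2\ell})\le2\int_0^r s^{2M}\ell'(s)\,ds\le r^{2M}(e^{2\ell}-1).\]
Dividing by $r^{2M}$ and letting $r\to0$ gives $\ell(0)=0$. If $\ell=cr^k+\cdots$ with $c\ne0$, the leading terms give $2c\le2ck/(2M+k)\le2c$, which is impossible. So $\ell\equiv0$, and then $(\bar\zeta,\bar\omega)=(z,w)$ along the ray. Since $f$ is injective away from a finite set, all $2M$ rays lie in $R$. As $R$ is a smooth closed curve, $t_0\in R$ and $M=1$.
\end{proof}

\subsection{The Toda system}
Let $f$ be tangential, and put $A=\langle f,f\rangle$ and $A^*=\langle f^*,f^*\rangle$. By \eqref{eq:cross} and \eqref{eq:T}, on $X-R$ we have
\begin{equation}\label{eq:toda}
-\dd\log A=\frac{|T|^2A^*}{A^2}=:\rho,\qquad
-\dd\log A^*=\frac{|T^*|^2A}{(A^*)^2}=:\rho^*.
\end{equation}
The conformal metrics $\rho\,|dt|^2$ and $\rho^*|dt|^2$ do not depend on the lifts, and $\tau$ exchanges them. Away from their zeros,
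\begin{equation}\label{eq:toda2}
\dd\log\rho=2\rho-\rho^*,\qquad\dd\log\rho^*=2\rho^*-\rho.
\end{equation}

\begin{lemma}\label{lem:boundary}
Suppose $f$ satisfies (1) and (3) of Definition~\ref{def:tangential}. Near a point of $R$, let $t=x+iy$ be a coordinate with $\tau t=\bar t$. Then $A=y^2h$ with $h$ real-analytic and positive along $R$. Consequently $y^2\rho$ extends smoothly across $R$ with value $1/2$.
\end{lemma}

\begin{proof}
Use the lift $f^*(t)=\overline{f(\bar t)}$. The holomorphic function $(f(t),f^*(s))$ vanishes to second order on $s=t$, and setting $s=\bar t$ gives $A=y^2h$. On $R$ we have $h/2=\dd A=\langle f',f'\rangle$. This is positive because $f'$ is orthogonal to the null vector $f$ and not proportional to it. Finally, $\rho=1/(2y^2)-\dd\log h$.
\end{proof}

\section{Classification by the Cusp Divisor}\label{sec:class}
On $\PP^1$ we always use $\tau(t)=1/\bar t$. Up to conjugacy, this is the only antiholomorphic involution with fixed points.

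\begin{definition}\label{def:primitive}
An effective divisor on $\PP^1-S^1$ is \emph{primitive} if it is not of the form $\Ram(\pi)+\pi^*D_1$, where $\pi$ is a Blaschke product of degree at least two, $\Ram(\pi)$ is its ramification divisor on $\PP^1$, and $D_1$ is effective.
\end{definition}

We now state the main theorem. Its proof occupies the rest of the section.

\begin{theorem}\label{thm:main}\
\begin{enumerate}
\item Two tangential maps on $(X,\tau)$ with the same cusp divisor differ by an automorphism of $\B$.
\item Every effective divisor $D$ on $\PP^1-S^1$ is the cusp divisor of a tangential map.
\item That map is birational onto its image if and only if $D$ is primitive.
\end{enumerate}
\end{theorem}

Together with Proposition~\ref{prop:normalization} and \eqref{eq:plucker}, this gives the classification.

\begin{corollary}\label{cor:class}
A tangential curve is determined up to automorphisms of $\B$ by its triple $(X,\tau,D)$. Rational tangential curves of degree $d$, up to automorphisms of $\B$, correspond bijectively to primitive effective divisors of degree $d-2$ on $\PP^1-S^1$, up to M\"obius transformations preserving $S^1$. \qed
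\end{corollary}

\subsection{Uniqueness}
\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Let $f$ and $\tilde f$ have the same cusp divisor. Then $u=\log(\rho/\tilde\rho)$ is a smooth function on $X$, and it vanishes on $R$ by Lemma~\ref{lem:boundary}. Put $U=(2u+u\circ\tau)/3$, so that $u=2U-U\circ\tau$. By \eqref{eq:toda2}, on $X-R$ we have
\[\dd U=\rho-\tilde\rho=\tilde\rho\,\bigl(e^{2U-U\circ\tau}-1\bigr).\]
Suppose the maximum of $U$ is positive. Near a maximum point $2U-U\circ\tau>0$, so $U$ is subharmonic and not harmonic there. This contradicts the strong maximum principle. Hence $U\le0$, and by symmetry $U=0$. Thus $\rho=\tilde\rho$.

On a small disk in $X-R$, the function $\log(A/\tilde A)$ is therefore harmonic, and we may rescale the lift of $\tilde f$ so that $A=\tilde A$. Polarizing gives $\langle f(t),f(s)\rangle=\langle\tilde f(t),\tilde f(s)\rangle$. Choose $s_1,s_2,s_3$ so that the $f(s_j)$ form a basis. The linear map taking $f(s_j)$ to $\tilde f(s_j)$ lies in $U(2,1)$ and takes $f(t)$ to $\tilde f(t)$ for all $t$.
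\end{proof}

\subsection{A polynomial model}
Fix $d\ge2$. Let $\mathcal P$ be the space of $\C^3$-valued polynomials of degree at most $d$, regarded as triples of sections of $\cO(d)$. Let $\cT$ be the set of polynomials of degree at most $d-2$ with no zero on $S^1$, regarded as sections of $\cO(d-2)$. For $f\in\mathcal P$ and $T\in\cT$ put
\[f^*(t)=t^d\,\overline{f(1/\bar t)},\qquad T^*(t)=t^{d-2}\,\overline{T(1/\bar t)}.\]
With these lifts, the first equation of \eqref{eq:T} implies the second. Let $\cM$ be the set of $f\in\mathcal P$ such that $f\times f'=Tf^*$ for some $T\in\cT$, and such that $A$ and $A^*$ are positive on the open unit disk.

An element $f\in\cM$ has no zero off $S^1$, by positivity. A zero of order $k\geq1$ on $S^1$ would make $f\times f'$ vanish to order at least $2k$ and $Tf^*$ to order exactly $k$. So $f$ has no zeros at all, and it defines a tangential map whose cusp divisor is the divisor of $T$. We must show that the map
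\[\cM\longrightarrow\cT,\qquad f\longmapsto T\]
is onto. Note that applying $M\in U(2,1)$ to $f$ multiplies $T$ by $\det M$.

The components of $\cT$ are distinguished by the number of zeros in the unit disk, and the image meets each of them. Indeed, for $k,l\ge1$ with $k+l=d$, put
\begin{equation}\label{eq:monomial}
\gamma_{k,l}(t)=(t^k,\ \mu t^d,\ \nu),\qquad\mu=\sqrt{k/d},\quad\nu=\sqrt{l/d}.
\end{equation}
Then $\gamma_{k,l}^*=(t^l,\mu,\nu t^d)$ is orthogonal to $\gamma_{k,l}$ and to its derivative, and $T$ is a nonzero multiple of $t^{k-1}$. Positivity is the inequality of arithmetic and geometric means. It remains to show that the image is open and closed.

Put $s=1-|t|^2$. As in Lemma~\ref{lem:boundary}, for $f\in\cM$ we have $A=s^2h$ and $A^*=s^2h^*$, where $h$ and $h^*$ are polynomials in $t,\bar t$ which are positive on the closed disk and equal on $S^1$. Comparing the terms of order $s^{-2}$ in \eqref{eq:toda} gives
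\begin{equation}\label{eq:bdry}
h=h^*=\tfrac12|T|^2\quad\text{on }S^1.
\end{equation}

\subsection{Openness}
\begin{lemma}\label{lem:open}
The set $\cM$ is a real submanifold of $\mathcal P$, and $f\mapsto T$ is a submersion.
\end{lemma}

\begin{proof}
For $f\in\mathcal P$, consider the pair of functions on $S^1$
\[\Phi(f)=\bigl(\langle f,f\rangle,\ 2\re\langle tf',f\rangle-d\langle f,f\rangle\bigr).\]
These are real trigonometric polynomials of degrees at most $d$ and $d-1$, so $\Phi$ takes values in $\R^{4d}$. Moreover, $\Phi(f)=0$ if and only if $(f,f^*)=(f',f^*)=0$. If in addition $f^*$ has no zeros, then $f\times f'=Tf^*$ for a section $T$ of $\cO(d-2)$. Positivity of $h$ and $h^*$ on the closed disk is an open condition, so $\cM$ is open in $\Phi^{-1}(0)$.

Fix $f\in\cM$, and let $N$ be the kernel of $d\Phi$ at $f$. Then
\[\dim_\R N\ge6(d+1)-4d=2d+6.\]
For $\dot f\in N$, the identities above hold for $f+\varepsilon\dot f$ modulo $\varepsilon^2$, with some $T+\varepsilon\dot T$. This defines a real-linear map $\dot f\mapsto\dot T$ from $N$ to a space of real dimension $2d-2$. We claim that its kernel has dimension at most $8$. It then follows that $\dim N=2d+6$ and that both $d\Phi$ and $\dot f\mapsto\dot T$ are onto, which proves the lemma.

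Suppose $\dot T=0$. The functions $u=\dot h/h$ and $u^*=\dot h^*/h^*$ are smooth on the closed disk and vanish on $S^1$ by \eqref{eq:bdry}. Linearizing \eqref{eq:toda} gives
\[\dd u=\rho\,(2u-u^*),\qquad\dd u^*=\rho^*(2u^*-u).\]
If $\max(u,u^*)$ had a positive maximum, attained by $u$, say, then $u$ would be subharmonic and not harmonic near the maximum point. This is impossible. The same applies to $(-u,-u^*)$, so $u=0$. Polarizing $\dot A=0$ gives
\[\langle\dot f(t_1),f(t_2)\rangle+\langle f(t_1),\dot f(t_2)\rangle=0 .\]
Since the values of $f$ span $\C^3$, we have $\dot f=Yf$ for a constant $Y\in\mathfrak u(2,1)$. Finally, $\dot T=(\operatorname{tr}Y)T$, so $Y$ lies in the $8$-dimensional algebra $\mathfrak{su}(2,1)$.
\end{proof}

\subsection{Closedness}
\begin{lemma}\label{lem:closed}
The image of $\cM$ is closed in $\cT$.
\end{lemma}

\begin{proof}
Let $f_n\in\cM$ with $T_n\to T\in\cT$. Choose $c$ so that $|T_n|,|T_n^*|\le c$ on the closed disk, and put $W=c^2s^2/2$. Then $\dd\log W=-c^2/W$. The functions $u=\log(A_n/W)$ and $u^*=\log(A_n^*/W)$ are smooth on the closed disk, and they are nonpositive on $S^1$ by \eqref{eq:bdry}. By \eqref{eq:toda},
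\[\dd u\ge\frac{c^2}{W}\bigl(1-e^{u^*-2u}\bigr),\]
and likewise with $u$ and $u^*$ exchanged. So $\max(u,u^*)$ cannot have a positive maximum, and $A_n,A_n^*\le W$ on the disk.

These functions are polynomials in $t,\bar t$ of bounded degree. After passing to a subsequence, the coefficients of $A_n$ and $A_n^*$ converge, and hence so do those of $h_n$ and $h_n^*$. By \eqref{eq:bdry}, $h_n$ and $h_n^*$ have a uniform positive lower bound on some annulus $r_0\le|t|\le1$. By \eqref{eq:toda}, $\log A_n$ and $\log A_n^*$ are superharmonic in the disk, so $A_n$ and $A_n^*$ have a uniform positive lower bound on $|t|\le r_0$. The limits of $A_n$ and $A_n^*$ are therefore positive on the open disk.

It remains to make the $f_n$ themselves converge. From \eqref{eq:T} and the identity
\[(f\times f')\times(f\times f'')=\pm\det(f,f',f'')\,f\]
we get $\det(f_n,f_n',f_n'')=\pm T_n^2T_n^*$. The Gram matrices of the frames $(f_n,f_n',f_n'')(1)$ consist of derivatives of $A_n$, so they converge, and the limit has determinant $-|T(1)|^6\ne0$. After applying elements of $U(2,1)$ to the $f_n$, we may thus assume that these frames converge to a basis. The products $\langle f_n(t),f_n^{(j)}(1)\rangle$ are determined by the coefficients of $A_n$, so $f_n$ converges to some $f\in\mathcal P$. Our normalization multiplied each $T_n$ by a number of modulus one. Hence $f\in\cM$, and its image is a unimodular multiple of $T$. Multiplying $f$ by a suitable unimodular scalar makes the image equal to $T$.
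\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2) and (3)]
Take $d=\deg D+2$. Part (2) follows from Lemmas~\ref{lem:open} and~\ref{lem:closed} and the examples \eqref{eq:monomial}.

For (3), write $f=f_1\circ\pi$, where $f_1$ normalizes the image. By Proposition~\ref{prop:normalization}, $f_1$ is a tangential map on $\PP^1$; let $D_1$ be its cusp divisor. Then $\pi^{-1}(S^1)=f^{-1}(S^3)=S^1$, so after replacing $\pi$ by $1/\pi$ if necessary, $\pi$ is a Blaschke product. Also $D=\Ram(\pi)+\pi^*D_1$. So if $f$ is not birational, $D$ is not primitive.

Conversely, suppose $D=\Ram(\pi)+\pi^*D_1$ with $\deg\pi\ge2$. Realize $D_1$ by a tangential map $f_1$. Then $f_1\circ\pi$ is tangential with cusp divisor $D$, so by (1) it agrees with $f$ up to an automorphism of $\B$.
\end{proof}

\section{Cuspidal Braids and Boundary Links}\label{sec:links}
We now turn to the link $f(R)$. The main theorem of this section is the following.

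\begin{theorem}\label{thm:links}
If $q\in B_m$ is cuspidal, then the closure of $\Delta^2q^{-1}$ is isotopic to the full zero set on $S^3$ of a stable polynomial $p$. Suppose $q$ is written with $\kappa$ conjugates of $\sigma_1^3$ whose transpositions generate a transitive group. Then $p$ may be taken irreducible, with zero curve of geometric genus $\kappa-m+1$.
\end{theorem}

The curves will be deformations of multiple covers of $\gamma=\gamma_{d-1,1}$ for large $d$. In affine coordinates $\gamma(t)=(\mu t,\nu t^{1-d})$, so $\Lambda=\gamma(S^1)$ is a Legendrian unknot of slope $(1,1-d)$ on a torus $|z|=\mu$. The contact planes are transverse to this torus, so the contact framing of $\Lambda$ is $1-d$.

In this section $X$ may be disconnected, with each component invariant under $\tau$. A map on $X$ is called tangential if it is so on each component.

\begin{definition}
An \emph{admissible cover} is a holomorphic map $\pi\colon X\to\PP^1$, nonconstant on each component and unramified over $0$ and $\infty$, such that
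\[\pi\circ\tau=1/\bar\pi,\qquad\pi^{-1}(S^1)=R,\qquad H^1(X,\pi^*\cO(2))=0.\]
We write $X^+$ for the preimage of the closed unit disk. A function $v$ is \emph{cuspidal} for $\pi$ if $dv/d\pi$ is holomorphic at each ramification point in its domain.
\end{definition}

The cohomological condition holds if, on each component, the degree of $\pi$ is at least the genus.

\subsection{Deforming a multiple cover}
\begin{lemma}\label{lem:deform}
Let $\pi$ be admissible and $d$ sufficiently large. Let $u$ be a cuspidal meromorphic function on $X$ which is real on $R$ and whose only poles lie over $0$ and $\infty$ and have order at most $d$. Then there is a smooth family of tangential maps $f_\varepsilon$ with $f_0=\gamma\circ\pi$ and $\alpha(\partial_\varepsilon f_\varepsilon|_{\varepsilon=0})=u$ on $R$.
\end{lemma}

\begin{proof}
The flag variety $F=\{([\va],[\vb]):(\va,\vb)=0\}$ carries the holomorphic contact form $\vartheta=(d\va,\vb)$, with values in $L=\cO(1,1)$. Let $\xi=\ker\vartheta$. The involution $([\va],[\vb])\mapsto([\bar\vb],[\bar\va])$ preserves $\xi$ and has fixed set $S^3$. Maps satisfying (1) of Definition~\ref{def:tangential} are the same as equivariant maps $\psi=(f,f^*)\colon X\to F$ with $\psi^*\vartheta=0$.

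The map $(\gamma,\gamma^*)$ is an immersion, because $\gamma$ is ramified only at $0$ and $\gamma^*$ only at $\infty$. Let $\phi=(\gamma,\gamma^*)\circ\pi$. Since $\det\xi\cong L$, we have exact sequences
\begin{gather*}
0\to\phi^*\xi\to\phi^*TF\to\phi^*L=\pi^*\cO(2d)\to0,\\
0\to\pi^*\cO(2)\to\phi^*\xi\to\pi^*\cO(2d-2)\to0.
\end{gather*}
Admissibility implies that $H^1$ vanishes for all of these bundles. Hence the holomorphic maps $X\to F$ near $\phi$ form a complex manifold with tangent space $H^0(\phi^*TF)$ at $\phi$ \cite[II.1.7]{Kol}. The spaces $H^0(K_X\otimes\psi^*L)$ form a vector bundle on this manifold, and $\psi\mapsto\psi^*\vartheta$ is a holomorphic section vanishing at $\phi$. Let $\cD$ be its derivative there.

Choose local coordinates $(x,y,e)$ on $F$ in which $\vartheta=de-y\,dx$ and $(\gamma,\gamma^*)$ is the $x$-axis. For $V=(\dot x,\dot y,\dot e)$ we have
\[\cD V=d\dot e-\dot y\,d(x\circ\phi).\]
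So $\cD$ maps $\phi^*\xi$ onto $K_X\otimes\phi^*L(-\Ram\pi)$ with kernel $\pi^*\cO(2)$, and this map is onto on global sections. Every section $U$ of $\phi^*L$ equals $\vartheta(V)$ for some global $V$. Along $\Ram\pi$ we have $\cD V=dU$, computed in any trivialization pulled back from $\PP^1$. For large $d$ the jets of $U$ along $2\Ram\pi$ can be prescribed freely. It follows that $\cD$ is onto, and that every $U$ with $dU$ vanishing on $\Ram\pi$ is $\vartheta(V)$ for some $V\in\ker\cD$.

The maps near $\phi$ with $\psi^*\vartheta=0$ thus form a complex manifold with tangent space $\ker\cD$. The equivariant ones form the fixed set of an antiholomorphic involution, so they are a real manifold whose tangent space consists of the real elements of $\ker\cD$.

Trivialize $\phi^*L$ away from $\infty$ by the polynomial lifts $\gamma$ and $\gamma^*$. Along $R$ we then have $\vartheta(V)=i\pi^d\alpha(V)$, where $\alpha$ is extended complex-linearly to $TS^3\otimes\C=TF|_{S^3}$. Our hypotheses say that $U=i\pi^du$ is a section of $\phi^*L$ with $dU$ vanishing on $\Ram\pi$. Choose $V\in\ker\cD$ with $\vartheta(V)=U$, and average it with its conjugate. Since $u$ is real, we obtain a real $V\in\ker\cD$ with $\alpha(V)=u$ on $R$. Let $(f_\varepsilon,f_\varepsilon^*)$ be a path of equivariant solutions tangent to $V$.

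Each $f_\varepsilon$ satisfies (1) of Definition~\ref{def:tangential}, and it satisfies (3) for small $\varepsilon$. The function $h$ of Lemma~\ref{lem:boundary} depends continuously on $\varepsilon$, so (2) holds on a fixed neighborhood of $R$. It holds on the rest of $X$ by compactness.
\end{proof}

\subsection{Identifying the link}
\begin{proposition}\label{prop:link}
Let $\pi$ be admissible. Let $v$ be a cuspidal holomorphic function near $X^+$ such that $(\pi,v)$ embeds $R$ in $S^1\times\C$ as the closure of a braid $q$. Then there is a tangential map $X\to\PP^2$ which embeds $R$ in $S^3$ as the closure of $\Delta^2q^{-1}$. It is birational on each component, and different components have different images.
\end{proposition}

\begin{proof}
Extend $v$ by zero to small disks around the ramification points outside $X^+$. Every component of $X-X^+$ contains a point over $\infty$. By Runge's theorem for Riemann surfaces, we may approximate $v$ by a meromorphic function with poles only over $\infty$. A further small correction makes this function cuspidal at all ramification points. Since the braid is unchanged, we may assume that $v$ itself is such a function.

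For large $d$, the function
\[u=\pi^{-d}v+\pi^d\,\overline{v\circ\tau}\]
satisfies the hypotheses of Lemma~\ref{lem:deform}. Let $f_\varepsilon$ be the resulting family.

A neighborhood of $\Lambda$ has coordinates $(\theta,y,e)$ in which $\alpha=de-y\,d\theta$ and $\gamma(e^{i\theta})=(\theta,0,0)$; see \cite{Gei}. They induce the contact framing, and $y+ie$ is a positively oriented coordinate on the normal planes. The curves $f_\varepsilon|_R$ are Legendrian. So after we divide $y$ and $e$ by $\varepsilon>0$, they converge in $C^1$ to the curve $(\theta,du/d\theta,u)$, where $\pi=e^{i\theta}$.

On $R$ we have $u=2\re(e^{-id\theta}v)$, and therefore
\[\frac1d\frac{du}{d\theta}+iu=2i\,e^{id\theta}\,\bar v+O(1/d).\]
For large $d$ this is an embedded closed braid of type $\Delta^{2d}\bar q$, where $\bar q$ is $q$ with all crossings changed. Fix such a $d$ and take $\varepsilon$ small. Since $\Lambda$ is an unknot with framing $1-d$, the link $f_\varepsilon(R)$ is the closure of $\Delta^2\bar q$. Reading this braid backwards gives $\Delta^2q^{-1}$, which has the same unoriented closure.

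Finally, $f_\varepsilon^{-1}(S^3)=R$, and $f_\varepsilon$ is an injective immersion on $R$. So each point of the link has a single unramified preimage in $X$, which proves the last assertion.
\end{proof}

\subsection{Constructing a cover from a braid}
We will use the standard identity
\begin{equation}\label{eq:J}
\Delta_{m+1}^2=\Delta_m^2J,\qquad J=\sigma_m\cdots\sigma_1\sigma_1\cdots\sigma_m=A_1\cdots A_{m-1}\sigma_m^2 .
\end{equation}
Here $A_j=(\sigma_m\cdots\sigma_{j+1})\sigma_j^2(\sigma_m\cdots\sigma_{j+1})^{-1}$, and $J$ commutes with $B_m$. In particular, both $J$ and $J\sigma_m$ are cuspidal.

\begin{proof}[Proof of Theorem~\ref{thm:links}]
Write $q=\prod_jb_j\sigma_1^{e_j}b_j^{-1}$ with $e_j\in\{2,3\}$. The transpositions of the cubic factors divide the strands into orbits. Let the $i$th orbit have $m_i$ strands and $\kappa_i$ cubic factors, and put $g_i=\kappa_i-m_i+1$.

We first arrange that $m_i\ge g_i$. By \eqref{eq:J}, replacing $q$ with $qJ\sigma_m\in B_{m+1}$ changes $\Delta^2q^{-1}$ by conjugation and a negative Markov stabilization. It adds one strand and one cubic factor to a single orbit, which we may select by conjugating $q$ beforehand. The $g_i$ are unchanged, so repeating this move suffices.

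Next we follow the method of \cite{Rud83}. Let $E\subset\C$ consist of small disjoint closed disks centered at points $t_j$, joined in order to a base point by arcs which are otherwise disjoint. Define a continuous map $P$ from $E$ to the monic polynomials of degree $m$ in a variable $v$, as follows. On the $j$th disk, put
\[P=\bigl(v^2-(t-t_j)^{e_j}\bigr)(v-3)\cdots(v-m).\]
On the $j$th arc, let $P$ be a path of polynomials with distinct roots which represents $b_j$.

By Mergelyan's theorem we may approximate $P$ by a polynomial in $t$, and after a small correction we may assume that its $4$-jet at each $t_j$ is unchanged. Near $t_j$ the new $P$ has a factor
\[(v-c(t))^2-(t-t_j)^{e_j}\cdot(\text{unit}).\]
By Rouch\'e's theorem its discriminant has no other zeros on $E$. Choose a Jordan domain $\Omega\supset E$ with analytic boundary whose closure contains no further zeros. The braid traced by the roots over $\partial\Omega$ is conjugate to $q$. Identify $\Omega$ conformally with the unit disk so that no $t_j$ goes to $0$.

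Let $X^+$ be the normalization of $\{P=0\}$ over $\overline\Omega$, let $X$ be its double, and extend the projection by reflection to $\pi\colon X\to\PP^1$. In $X^+$, ramification occurs only over the $t_j$ with $e_j=3$. There $t-t_j=s^2$ and $v=c(t)+O(s^3)$, so $v$ is cuspidal. The components of $X$ correspond to the orbits, and the $i$th has degree $m_i$ and genus $g_i$. Hence $\pi$ is admissible, and Proposition~\ref{prop:link} applies. Take $p$ to be the product of the equations of the image curves.
\end{proof}

\begin{corollary}\label{cor:doubles}
The double of any compact connected bordered Riemann surface, with its natural involution, is the normalization of a tangential curve which meets $S^3$ in an embedded link.
\end{corollary}

\begin{proof}
By Ahlfors's theorem \cite{Ahl}, the bordered surface $X^+$ has a proper holomorphic map onto the closed disk. After composing with a generic Blaschke product of large degree, its double $\pi$ is admissible. Embed the affine curve $X-\pi^{-1}(\infty)$ in some $\C^n$. The pairs of distinct points of $R$ in a common fiber of $\pi$ form a compact $1$-manifold, so a generic linear function $v_0$ separates all such pairs. Let $Q$ be a polynomial whose zeros are the branch values in the open disk. Then $v=Q(\pi)v_0$ satisfies the hypotheses of Proposition~\ref{prop:link}.
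\end{proof}

\section{Calculations}\label{sec:calc}
We end by working out the classification in low degree and exhibiting some links.

\begin{proposition}
Up to automorphisms of $\B$, the tangential curves of degree at most four are:
\begin{enumerate}
\item the conic $z^2+w^2=1$;
\item the cubic $3\sqrt3\,z^2w=2$;
\item two families of quartics, one parametrized by $[0,\infty)$ and one by $(0,\infty)$.
\end{enumerate}
\end{proposition}

\begin{proof}
A branch of multiplicity $k$ contributes $k-1$ to $D$ and at least $k(k-1)/2$ to the difference between the arithmetic and geometric genus. By \eqref{eq:plucker},
\[d+2g-2\le\tfrac12(d-1)(d-2)-g,\qquad\text{that is,}\qquad 6g\le(d-2)(d-3).\]
So $g=0$ when $d\le4$, and Corollary~\ref{cor:class} applies. For $d=2$ and $d=3$ there is a single class of divisors, realized by the conic and by $\gamma_{2,1}$.

For $d=4$, two cusps on the same side of $S^1$ are classified by their hyperbolic distance. Two cusps on opposite sides are classified by the distance from one to the reflection of the other. A divisor of degree two fails to be primitive exactly when this last distance is zero.
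\end{proof}

\begin{proposition}
The closure of any negative braid is isotopic to the boundary zero set of a stable polynomial.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:links}, it suffices to show that $\Delta_m^2\beta$ is cuspidal for every positive braid $\beta\in B_m$. We induct on $m$ and on the length of $\beta$, the case $m=1$ being trivial.

If a positive word for $\beta$ is not reduced in the symmetric group, braid relations bring it to the form $x\sigma_i^2y=(x\sigma_i^2x^{-1})xy$. We then apply the inductive hypothesis to $xy$.

If the word is reduced, it can be rewritten to contain $\sigma_{m-1}$ at most once. So $\beta$ is conjugate to $\beta'$ or to $\beta'\sigma_{m-1}$, with $\beta'\in B_{m-1}$ positive. By \eqref{eq:J} with $m-1$ in place of $m$, the braid $\Delta_m^2\beta$ is conjugate to $(\Delta_{m-1}^2\beta')J$ or to $(\Delta_{m-1}^2\beta')J\sigma_{m-1}$. Both are cuspidal.
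\end{proof}

In particular, this covers the mirror image of the link of any plane curve singularity. The construction is not limited to negative links.

\begin{proposition}
The figure-eight knot is isotopic to the boundary zero set of an irreducible stable polynomial whose zero curve is rational. So are knots with arbitrarily large Rasmussen invariant.
\end{proposition}

\begin{proof}
Take $q=\sigma_1^3\sigma_2^3\cdots\sigma_{m-1}^3$. The closure of $\Delta^2q^{-1}$ is a knot, and Theorem~\ref{thm:links} realizes it on an irreducible curve of genus zero. For $m=3$, with $\Delta=\sigma_1\sigma_2\sigma_1$, we have
\[\Delta^2\sigma_2^{-3}\sigma_1^{-3}=(\Delta\sigma_1^{-3})^2=(\sigma_1\sigma_2\sigma_1^{-2})^2 .\]
This is conjugate to $(\sigma_2\sigma_1^{-1})^2$, whose closure is the figure-eight knot.

For general $m$, the exponent sum is $(m-1)(m-3)$. The Rasmussen invariant of a knot which is the closure of an $m$-braid of exponent sum $e$ is at least $e-m+1$ \cite{Pla}. Here that bound is $(m-1)(m-4)$.
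\end{proof}

\end{document}
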